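\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\R^n}
\newcommand{\M}{\mathbb M^n_{\rm sym}}
\newcommand{\K}{\mathbf K}
\newcommand{\A}{\mathbf A}
\newcommand{\E}{\mathrm E}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\ee}{\mathbf e}
\newcommand{\dom}{{\partial\Omega}}
\newcommand{\de}{\,\mathrm d}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dH}{\,\mathrm d\mathcal H^{n-1}}
\newcommand{\Hdiv}{H(\mathrm{div},\Omega)}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
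\numberwithin{equation}{section}

\title[Monotonicity and duality in dynamical perfect plasticity]
{Monotonicity and duality for dissipative boundary conditions in dynamical perfect plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, without viscous regularization, of the theorem of
Babadjian and Crismale on the well-posedness and equivalence of variational and
entropic--dissipative solutions in dynamical perfect plasticity. The statement
needs a correction: for an unbounded elasticity set, we show that existence can
fail on a $C^1$ domain. We prove the theorem under a density condition which is
equivalent to the convexity inequality used in the original proof. This
condition holds for bounded, Von Mises and Tresca sets on Lipschitz domains, and
for all isotropic sets on $C^{1,1}$ domains. Without it, we characterize in
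dimensions two and three the data for which a variational solution exists.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An elastic, perfectly plastic body with reference configuration
$\Omega\subset\Rn$ is described by a displacement $u$, an elastic strain $e$, a
plastic strain $p$ and a stress $\sigma$. Under a body load $f$, these fields obey
\begin{equation}\label{system}
\ddot u-\diver\sigma=f,\qquad \E u=e+p,\qquad \sigma=\A e\in\K,\qquad
\sigma:\dot p=H(\dot p)\qquad\text{in }\Omega\times(0,T).
\end{equation}
Here $\E u$ is the symmetric gradient, $\A$ is Hooke's tensor, $\K$ is the convex
elasticity set and $H$ is its support function. The Dirichlet problem was solved
in \cite{AL} for sets which are bounded in the deviatoric directions, and in
\cite{BMo} for general sets. The dissipative formulation of Friedrichs' systems
of \cite{DMS} leads instead to the boundary condition $S\dot u+\sigma\nu=0$, with
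$S$ positive definite. The stress constraint relaxes it into
\begin{equation}\label{relaxed}
\mathrm P_{-\K\nu}(S\dot u)+\sigma\nu=0\qquad\text{on }\dom\times(0,T),
\end{equation}
where $\mathrm P_{-\K\nu}$ is a projection. This problem was studied by Babadjian
and Mifsud \cite{BMi} in the antiplane case and by Babadjian and Crismale
\cite{BC} in the vectorial case. It is used in \cite{BL} to reach mixed boundary
conditions. All statements and numbers quoted from \cite{BC} are those of its
arXiv version.

The main result of \cite{BC} concerns any bounded Lipschitz set $\Omega$ and any
closed convex set $\K$ with $0$ in its interior. It asserts that
\eqref{system}--\eqref{relaxed} has a unique \emph{variational solution}
\cite[Theorem 4.5]{BC}, and that this notion is equivalent to that of
\emph{entropic--dissipative solution} \cite[Theorems 5.2 and 5.3]{BC}. The proof
uses a time discretization, a Kelvin--Voigt and Perzyna regularization, weak and
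strong compactness, and two energy inequalities. Further arguments give uniqueness
and the integrability of the normal stress of an entropic solution. We know of no
other proof.

Our purpose is to give a shorter one. However, \emph{the existence statement is
false in the generality above}, so it has to be amended. Let $\Sigma$ be the
closure of the smooth $\K$-valued fields for the norm
$\|\sigma\|_{L^2(\Omega)}+\|\diver\sigma\|_{L^2(\Omega)}+\|\sigma\nu\|_{L^2(\dom)}$.
By the \emph{density condition} we mean that $\Sigma$ contains every $\K$-valued
field of finite norm. We obtain the following results.
\begin{enumerate}
\item For all $\Omega$ and $\K$, and initial stress $\sigma_0\in\Sigma$, there is
exactly one variational solution and exactly one entropic--dissipative solution
with stress in $\Sigma$, and they coincide. Under the density condition this is
the full statement of \cite{BC} (Theorems \ref{thm:var}, \ref{thm:vardiss} and
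\ref{thm:dissvar}).
\item There are data satisfying all the hypotheses of \cite{BC}, on a $C^1$ domain
of $\R^3$, with no variational solution (Proposition \ref{prop:counter}). For
$n=2,3$, and all $\Omega$ and $\K$, a variational solution exists if and only if
$\sigma_0\nu\in\overline{\K\nu}$ on $\dom$ (Corollary \ref{cor:sharp}).
\item The density condition holds on all Lipschitz domains if $\K$ is bounded in
the deviatoric directions, and on $C^{1,1}$ domains if $\K$ is isotropic
(Proposition \ref{prop:density}).
\end{enumerate}
The density condition is equivalent to the convexity inequality
\cite[Proposition 4.11]{BC}, taken with test function $1$ (Lemma \ref{lem:equiv}).
In \cite{BC} the energy balance, uniqueness and the converse implication all
depend on that inequality, so (1) covers every case in which that argument is
valid. The gap is in \cite[Lemma 4.10]{BC}, whose proof uses the $L^2$-continuity
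of $z\mapsto\int_\dom H((z-u)\odot\nu)\dH$. This continuity holds if $\K$ is
bounded, but it may fail when $H$ takes the value $+\infty$. When the density
condition fails, we do not know whether uniqueness holds among \emph{all}
solutions, and we prove it only among those with stress in $\Sigma$.

\medskip

The proof of (1) rests on one observation. The flow rule and the boundary
condition can be merged into the requirement that $\sigma(t)$ maximize over
$\Sigma$ the concave functional
\[
\tau\mapsto-\int_\Omega\big(\tau:\dot e(t)+\dot u(t)\cdot\diver\tau\big)\dx
-\frac12\int_\dom S^{-1}\tau\nu\cdot\tau\nu\dH .
\]
With the equation of motion, this is an evolution governed by a maximal monotone
operator, which gives existence, uniqueness and time regularity at once. The value
of the maximum is the relaxed dissipation, so the energy balance is another way of
stating maximality. The entropy inequalities test maximality in the directions
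$\phi(\xi-\sigma)$, with $\xi\in\K$ constant, and a partition of unity recovers
it from them.

Several ingredients are classical. The variational inequality in stress and
velocity goes back to Duvaut and Lions \cite{DL}, and the recovery of a velocity
of bounded deformation to Suquet \cite{Suq}. Monotone operators were applied to
plasticity, for instance, in \cite{Gro,SS}. Our duality formula is in the spirit
of \cite{KT,Tem}, and its proof is an exchange of supremum and integral as in
\cite{BV}. The two notions of solution and the relaxed boundary energy are those
of \cite{BMi,BC}.

\medskip

Section 2 fixes notation and states the results we quote. Section 3 lists the
hypotheses and solves the monotone evolution problem. Sections 4 and 5 identify
its solution with the variational and the entropic--dissipative one, which proves
(1). Section 6, on which they do not depend, proves (2) and (3).

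\section{Notation and preliminaries}

\subsection{Matrices and measures}
We write $\M$ for the symmetric $n\times n$ matrices, $\xi:\zeta$ for their scalar
product, $a\odot b:=(a\otimes b+b\otimes a)/2$, and $\ee_1,\dots,\ee_n$ for the
canonical basis of $\Rn$. Bounded $\M$-valued Radon measures on $\Omega$ form the
space $\mathcal M_b(\Omega;\M)$. A Lipschitz curve in this space has a weak*
derivative at a.e.\ time \cite[Theorem 7.1]{DDM}, which we denote by a dot.

\subsection{Functional spaces}
Let $\Omega$ be a bounded Lipschitz open set with outer normal $\nu$. The space
$BD(\Omega)$ consists of the $v\in L^1(\Omega;\Rn)$ with
$\E v\in\mathcal M_b(\Omega;\M)$. Such a $v$ has a trace in $L^1(\dom;\Rn)$, and
\begin{equation}\label{greenBD}
\int_\Omega\tau:\de\E v+\int_\Omega v\cdot\diver\tau\dx=\int_\dom\tau\nu\cdot v\dH
\qquad\text{for all }\tau\in C^1(\overline\Omega;\M).
\end{equation}
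If $v_k\to v$ in $L^1$ and $|\E v_k|(\Omega)\to|\E v|(\Omega)$, then the traces
converge in $L^1(\dom;\Rn)$. See \cite[Theorem 3.2 and Proposition 3.4]{Bab} for
these facts.

The space $\Hdiv$ consists of the $\sigma\in L^2(\Omega;\M)$ with
$\diver\sigma\in L^2(\Omega;\Rn)$. The normal trace
$\sigma\nu\in H^{-1/2}(\dom;\Rn)$ is defined by
\begin{equation}\label{greenH}
\langle\sigma\nu,w\rangle:=\int_\Omega(\sigma:\E w+w\cdot\diver\sigma)\dx,
\qquad w\in H^1(\Omega;\Rn).
\end{equation}
We shall work in the Hilbert spaces
\[
X:=L^2(\Omega;\Rn)\times L^2(\Omega;\M),\qquad
\V:=\{\sigma\in\Hdiv:\ \sigma\nu\in L^2(\dom;\Rn)\},
\]
the latter being normed by the $L^2$ norms of $\sigma$, $\diver\sigma$ and
$\sigma\nu$. If $\sigma\in\Hdiv$, $(v,\eta)\in X$ and $q=\E v-\eta$, the
stress--strain pairing \cite{KT} is the distribution
\begin{equation}\label{pairing}
\langle[\sigma:q],\phi\rangle:=-\int_\Omega\big(\phi\,\sigma:\eta+v\cdot\diver(\phi\sigma)\big)\dx,
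\qquad\phi\in C_c^\infty(\Omega).
\end{equation}
It depends continuously on $\sigma\in\Hdiv$, and it is the usual product if
$\sigma$ is smooth.

\subsection{Monotone operators}
A multivalued operator $\mathcal A$ on a Hilbert space $X$ is maximal monotone if
it is monotone and $\mathrm{Id}+\mathcal A$ is onto. We use the theorem of
K\=omura and Kato in the following form \cite[Proposition 3.3]{Bre}.

\begin{theorem}\label{thm:kato}
Let $\mathcal A$ be maximal monotone, $\mathcal AU_0\neq\emptyset$ and
$F\in H^1(0,T;X)$. Then there is a unique $U\in W^{1,\infty}(0,T;X)$ with
$U(0)=U_0$ and $F(t)-\dot U(t)\in\mathcal AU(t)$ for a.e.\ $t$.
\end{theorem}

\section{Description of the model}

\subsection{Hypotheses}
The first six assumptions are those of \cite{BC}.

\smallskip
\noindent$(H_1)$ \textbf{Domain.} The set $\Omega\subset\Rn$ is open, bounded and
Lipschitz.

\smallskip
\noindent$(H_2)$ \textbf{Elasticity.} We have
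$\A e=\lambda(\operatorname{tr}e)\mathrm I+2\mu e$, with $\mu>0$ and
$2\mu+n\lambda>0$. We put $\mathcal Q(e):=\frac12\int_\Omega\A e:e\dx$.

\smallskip
\noindent$(H_3)$ \textbf{Plasticity.} The set $\K\subset\M$ is closed and convex,
and it contains the closed ball of centre $0$ and radius $r>0$. Hence
$H(q):=\sup_{\xi\in\K}\xi:q\ge r|q|$. For a measure $q$ we put
$H(q):=H(\frac{\mathrm dq}{\mathrm d|q|})|q|$ and $\HH(q):=H(q)(\Omega)$, and we
let $\mathcal K(\Omega):=\{\sigma\in\Hdiv:\sigma\in\K\text{ a.e.}\}$.

\smallskip
\noindent$(H_4)$ \textbf{Boundary matrix.} The field $S\in L^\infty(\dom;\M)$ is
uniformly positive definite. We write $|y|_*^2:=S^{-1}(x)y\cdot y$, and
$\mathrm P_{-\K\nu}$ denotes the projection for this norm onto
$-\overline{\K\nu(x)}$. The closure is needed because $\K\nu(x)$ may not be closed.

\smallskip
\noindent$(H_5)$ \textbf{Load.} We have $f\in H^1(0,T;L^2(\Omega;\Rn))$.

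\smallskip
\noindent$(H_6)$ \textbf{Initial data.} We have $u_0\in H^1(\Omega;\Rn)$,
$v_0\in H^2(\Omega;\Rn)$ and $e_0,p_0\in L^2(\Omega;\M)$, with
\[
\E u_0=e_0+p_0,\qquad\sigma_0:=\A e_0\in\mathcal K(\Omega),\qquad
Sv_0+\sigma_0\nu=0\ \text{ on }\dom .
\]

Let $\Sigma$ be the closure of $C^\infty(\overline\Omega;\K)$ in $\V$. It is a
closed convex subset of $\mathcal K(\Omega)\cap\V$. Since multiplication by a
smooth function is continuous on $\V$, for finite families we have
\begin{equation}\label{stable}
\sigma_i\in\Sigma,\quad\phi_i\in C^\infty(\overline\Omega),\quad\phi_i\ge0,\quad
\sum_i\phi_i=1\qquad\Longrightarrow\qquad\sum_i\phi_i\sigma_i\in\Sigma .
\end{equation}
The last hypothesis is used only where it is explicitly mentioned. Together with
$(H_6)$, it implies that $\sigma_0\in\Sigma$.

\smallskip
\noindent$(H_7)$ \textbf{Density.} We have $\Sigma=\mathcal K(\Omega)\cap\V$.

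\subsection{The formulation in stress and velocity}
For $(v,\eta)\in X$, define a continuous concave functional on $\V$ by
\[
J_{v,\eta}(\tau):=-\int_\Omega(\tau:\eta+v\cdot\diver\tau)\dx-\frac12\int_\dom|\tau\nu|_*^2\dH .
\]
A field $\sigma\in\Sigma$ maximizes $J_{v,\eta}$ over $\Sigma$ if and only if
\begin{equation}\label{VI}
\int_\Omega(\rho:\eta+v\cdot\diver\rho)\dx+\int_\dom S^{-1}\sigma\nu\cdot\rho\nu\dH\ge0
\qquad\text{for all }\rho\in\Sigma-\sigma .
\end{equation}
We look for $(v,\sigma)\in W^{1,\infty}(0,T;X)$ such that, with $e:=\A^{-1}\sigma$,
\begin{equation}\label{P}
\begin{cases}
\dot v(t)-\diver\sigma(t)=f(t)&\text{for a.e. }t,\\
\sigma(t)\text{ belongs to $\Sigma$ and maximizes }J_{v(t),\dot e(t)}\text{ over }\Sigma&\text{for a.e. }t,\\
(v(0),\sigma(0))=(v_0,\sigma_0).
\end{cases}
\end{equation}

\begin{proposition}\label{prop:P}
Assume $(H_1)$--$(H_6)$ and $\sigma_0\in\Sigma$. Then \eqref{P} has a unique solution.
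\end{proposition}

\begin{proof}
Give $X$ the scalar product $\int_\Omega(v\cdot v'+\A^{-1}\sigma:\sigma')\dx$. Set
\[
\mathcal A(v,\sigma):=\{(-\diver\sigma,-\A\eta):\ \eta\in L^2(\Omega;\M)\text{ satisfies \eqref{VI}}\}
\]
if $\sigma\in\Sigma$, and $\mathcal A(v,\sigma):=\emptyset$ otherwise. Then
\eqref{P} is the Cauchy problem for $\dot U+\mathcal AU\ni(f,0)$, and it remains
to check the assumptions of Theorem \ref{thm:kato}.

Let $(v_i,\sigma_i,\eta_i)$, $i=1,2$, satisfy \eqref{VI}. Test the first
inequality with $\rho=\sigma_2-\sigma_1$ and the second with $-\rho$. Their sum is
\[
\int_\Omega\big(\rho:(\eta_1-\eta_2)+(v_1-v_2)\cdot\diver\rho\big)\dx\ge\int_\dom|\rho\nu|_*^2\dH\ge0,
\]
so $\mathcal A$ is monotone. Next, given $(a,\alpha)\in X$, the functional
\[
\tau\mapsto\int_\Omega\big(|a+\diver\tau|^2+\A^{-1}(\tau-\alpha):(\tau-\alpha)\big)\dx+\int_\dom|\tau\nu|_*^2\dH
\]
is convex, continuous and coercive on $\V$. It thus has a minimizer $\sigma$ on
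$\Sigma$. The optimality condition is \eqref{VI} with $v=a+\diver\sigma$ and
$\eta=\A^{-1}(\sigma-\alpha)$, that is, $(a,\alpha)\in(v,\sigma)+\mathcal A(v,\sigma)$.
Finally, for $(v,\sigma,\eta)=(v_0,\sigma_0,\E v_0)$, the left side of \eqref{VI}
equals $\int_\dom(v_0+S^{-1}\sigma_0\nu)\cdot\rho\nu\dH=0$, by \eqref{greenH} and
$(H_6)$. Hence $\mathcal A(v_0,\sigma_0)\ne\emptyset$.
\end{proof}

\section{Variational solutions}

\subsection{Definition and statement}
The relaxed boundary energy of \cite{BC} has the density
\[
\psi(x,z):=\inf_{w\in\Rn}\Big\{\frac12S(x)w\cdot w+H\big((w-z)\odot\nu(x)\big)\Big\}\ge0 .
\]

\begin{definition}\label{def:var}
A \emph{variational solution} is a triple $(u,e,p)$ with
\begin{gather*}
u\in W^{2,\infty}(0,T;L^2(\Omega;\Rn))\cap C^{0,1}([0,T];BD(\Omega)),\\
e\in W^{1,\infty}(0,T;L^2(\Omega;\M)),\qquad p\in C^{0,1}([0,T];\mathcal M_b(\Omega;\M)),
\end{gather*}
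such that $\sigma:=\A e$ belongs to $L^\infty(0,T;\V)$ and:
\begin{itemize}
\item[1.] $(u(0),\dot u(0),e(0),p(0))=(u_0,v_0,e_0,p_0)$;
\item[2.] $\E u(t)=e(t)+p(t)$ for every $t$;
\item[3.] $\ddot u-\diver\sigma=f$ a.e.\ in $\Omega\times(0,T)$;
\item[4.] $\mathrm P_{-\K\nu}(S\dot u)+\sigma\nu=0$ a.e.\ on $\dom\times(0,T)$;
\item[5.] $\sigma(t)\in\K$ a.e.\ in $\Omega$, for every $t$;
\item[6.] $H(\dot p(t))=[\sigma(t):\dot p(t)]$ in $\Omega$, for a.e.\ $t$;
\item[7.] for every $t$,
\begin{multline*}
\frac12\int_\Omega|\dot u(t)|^2\dx+\mathcal Q(e(t))+\int_0^t\HH(\dot p)\de s
+\int_0^t\!\!\int_\dom\Big(\psi(x,\dot u)+\frac12|\sigma\nu|_*^2\Big)\dH\de s\\
=\frac12\int_\Omega|v_0|^2\dx+\mathcal Q(e_0)+\int_0^t\!\!\int_\Omega f\cdot\dot u\dx\de s .
\end{multline*}
\end{itemize}
\end{definition}

This is \cite[Definition 4.2]{BC}. Since $\dot p=\E\dot u-\dot e$ exists only for
a.e.\ $t$, we state condition 6 for a.e.\ $t$, which is also how it is proved there.

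\begin{theorem}\label{thm:var}
Assume $(H_1)$--$(H_6)$ and $\sigma_0\in\Sigma$. There is exactly one variational
solution with $\sigma(t)\in\Sigma$ for a.e.\ $t$, and $(\dot u,\sigma)$ is the
solution of \eqref{P}. In particular, under $(H_1)$--$(H_7)$ there is exactly one
variational solution.
\end{theorem}

\subsection{A duality formula}

\begin{lemma}\label{lem:psi}
For a.e.\ $x\in\dom$ and all $z\in\Rn$,
\[
\psi(x,z)=\max_{y\in\overline{\K\nu(x)}}\Big\{-y\cdot z-\frac12|y|_*^2\Big\},
\]
and the only maximizer is $\bar y=-\mathrm P_{-\K\nu}(Sz)$.
\end{lemma}

\begin{proof}
The expression in braces equals $\frac12Sz\cdot z-\frac12|y+Sz|_*^2$, which
identifies the maximizer. Since $H((w-z)\odot\nu)$ is the supremum of
$y\cdot(w-z)$ over $y\in\overline{\K\nu}$, every $w$ satisfies
\[
\frac12Sw\cdot w+H((w-z)\odot\nu)\ge\frac12Sw\cdot w+\bar y\cdot(w-z)\ge-\bar y\cdot z-\frac12|\bar y|_*^2 .
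\]
For $w=-S^{-1}\bar y$ the second inequality is an equality. So is the first,
because the optimality of $\bar y$ reads $(w-z)\cdot(y-\bar y)\le0$ for all
$y\in\overline{\K\nu}$.
\end{proof}

For $(v,\eta)\in X$, define the relaxed dissipation by
\[
\D(v,\eta):=\HH(\E v-\eta)+\int_\dom\psi(x,v)\dH\quad\text{if }v\in BD(\Omega),
\qquad\D(v,\eta):=+\infty\quad\text{otherwise}.
\]

\begin{proposition}\label{prop:dual}
For every $(v,\eta)\in X$ we have $\sup_\Sigma J_{v,\eta}=\D(v,\eta)$. If the
supremum is attained at $\sigma\in\Sigma$, then $v\in BD(\Omega)$ and, with
$q:=\E v-\eta$,
\[
H(q)=[\sigma:q]\ \text{ in }\Omega,\qquad
\mathrm P_{-\K\nu}(Sv)+\sigma\nu=0\ \text{ a.e.\ on }\dom .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: The supremum.} By continuity it may be taken over
$C^\infty(\overline\Omega;\K)$. If $v\notin BD(\Omega)$, it is already infinite
over the $\tau\in C_c^\infty(\Omega;\M)$ with $|\tau|\le r$, by Riesz's theorem.
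Let then $v\in BD(\Omega)$. Let $m$ be the finite measure on $\overline\Omega$
equal to $|q|$ on $\Omega$ and to $\HH^{n-1}$ on $\dom$, and put
\[
j(x,\xi):=\begin{cases}
\xi:\frac{\mathrm dq}{\mathrm d|q|}(x)&\text{if }x\in\Omega,\\
-\xi\nu(x)\cdot v(x)-\frac12|\xi\nu(x)|_*^2&\text{if }x\in\dom,
\end{cases}
\qquad\bar\jmath(x):=\sup_{\xi\in\K}j(x,\xi).
\]
By \eqref{greenBD} and Lemma \ref{lem:psi}, for $\tau\in C^\infty(\overline\Omega;\K)$,
\begin{equation}\label{rep}
J_{v,\eta}(\tau)=\int_{\overline\Omega}j(x,\tau(x))\de m\le\int_{\overline\Omega}\bar\jmath\de m=\D(v,\eta).
\end{equation}
For the converse, let $\xi_1=0,\xi_2,\dots$ be dense in $\K$, and let $\K_N$ be the
convex hull of $\xi_1,\dots,\xi_N$. Choose a Borel field $\tau^N$ with values in
$\{\xi_1,\dots,\xi_N\}$ such that $j(x,\tau^N(x))=\max_{i\le N}j(x,\xi_i)$. It is
an $m$-a.e.\ limit of smooth $\K_N$-valued fields: approximate it in $L^1(m)$ by
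continuous fields on $\Rn$, project onto $\K_N$, and mollify. As $\K_N$ is bounded
and the trace of $v$ is integrable, dominated convergence gives
\[
\sup_\Sigma J_{v,\eta}\ge\int_{\overline\Omega}\max_{i\le N}j(x,\xi_i)\de m .
\]
The integrands are nonnegative and increase to $\bar\jmath$, so the right side
tends to $\D(v,\eta)$.

\smallskip
\emph{Step 2: Maximizers.} If $\sigma$ is a maximizer, then
$\D(v,\eta)=J_{v,\eta}(\sigma)$ is finite. Take
$\tau_k\in C^\infty(\overline\Omega;\K)$ converging to $\sigma$ in $\V$. By
\eqref{rep}, the nonnegative functions $\bar\jmath-j(\cdot,\tau_k)$ tend to $0$ in
$L^1(m)$. In $\Omega$, this says that $\tau_k:q\to H(q)$ as measures, whereas
$\tau_k:q\to[\sigma:q]$ as distributions by \eqref{pairing}. On $\dom$, passing to
an a.e.\ convergent subsequence, we find that $\sigma\nu\in\overline{\K\nu}$ and
$-\sigma\nu\cdot v-\frac12|\sigma\nu|_*^2=\psi(x,v)$. Lemma \ref{lem:psi} concludes
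the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:var}}
Suppose that $(v,\sigma)\in W^{1,\infty}(0,T;X)$ satisfies the equation of motion,
with $\sigma(t)\in\V$ for a.e.\ $t$, and let $e=\A^{-1}\sigma$. By the definition
of $J$, at a.e.\ time
\begin{equation}\label{power}
J_{v,\dot e}(\sigma)+\frac12\int_\dom|\sigma\nu|_*^2\dH
=\int_\Omega f\cdot v\dx-\frac{\mathrm d}{\mathrm dt}\Big(\frac12\int_\Omega|v|^2\dx+\mathcal Q(e)\Big).
\end{equation}

\subsubsection{Existence}
Let $(v,\sigma)$ solve \eqref{P}. Set $u(t):=u_0+\int_0^tv\de s$ and $p:=\E u-e$.
Conditions 1, 2 and 3 are clear, and 5 follows from the continuity of $\sigma$ in
$L^2$. By Proposition \ref{prop:dual}, the first term in \eqref{power} equals
$\D(v,\dot e)$. The right side of \eqref{power} is essentially bounded, so
\[
r\,|\E v(t)-\dot e(t)|(\Omega)+\frac12\int_\dom|\sigma(t)\nu|_*^2\dH\le C\qquad\text{for a.e. }t .
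\]
As $\diver\sigma=\dot v-f$, we get $\sigma\in L^\infty(0,T;\V)$. For
$\tau\in C_c^\infty(\Omega;\M)$ with $|\tau|\le1$ and $t_1<t_2$, we also get
\[
\langle p(t_2)-p(t_1),\tau\rangle=\int_{t_1}^{t_2}\langle\E v-\dot e,\tau\rangle\de s\le\frac Cr(t_2-t_1).
\]
Since $p(0)=p_0\in L^2$, the curve $p$ is Lipschitz in $\mathcal M_b(\Omega;\M)$,
with $\dot p=\E v-\dot e$, and $u$ is Lipschitz in $BD(\Omega)$. Conditions 4 and 6
are the second part of Proposition \ref{prop:dual}. Condition 7 is \eqref{power}
integrated in time.

\subsubsection{Uniqueness}
Let $(u,e,p)$ be a variational solution with $\sigma(t)\in\Sigma$ for a.e.\ $t$,
which is automatic under $(H_7)$. Differentiating condition 7 and comparing with
\eqref{power}, we obtain $J_{\dot u,\dot e}(\sigma)=\D(\dot u,\dot e)$ at a.e.\
time. By Proposition \ref{prop:dual}, $(\dot u,\sigma)$ solves \eqref{P}. It is
therefore unique, and it determines $u$, $e$ and $p$. \qed

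\section{Entropic--dissipative solutions}

For $(z,\xi)\in\Rn\times\K$, put
$\mathcal E_{z,\xi}(v,\sigma):=|v-z|^2+\A^{-1}(\sigma-\xi):(\sigma-\xi)$. We recall
\cite[Definition 5.1]{BC}.

\begin{definition}\label{def:ent}
A pair $(v,\sigma)\in W^{1,\infty}(0,T;X)$ with $\sigma\in\K$ a.e.\ is an
\emph{entropic--dissipative solution} if, for all $(z,\xi)\in\Rn\times\K$ and all
nonnegative $\varphi\in C_c^\infty(\Rn\times[0,T))$,
\begin{multline}\label{entropy}
\int_0^T\!\!\int_\Omega\Big(\mathcal E_{z,\xi}(v,\sigma)\partial_t\varphi
-2(\sigma-\xi):\big((v-z)\odot\nabla\varphi\big)+2f\cdot(v-z)\varphi\Big)\dx\de t\\
+\int_\Omega\mathcal E_{z,\xi}(v_0,\sigma_0)\varphi(0)\dx
+\frac12\int_0^T\!\!\int_\dom|\xi\nu+Sz|_*^2\,\varphi\dH\de t\ge0 .
\end{multline}
\end{definition}

Let $e=\A^{-1}\sigma$. After an integration by parts in time, the left side of
\eqref{entropy} becomes
\begin{equation}\label{entropy2}
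2\int_0^T\mathcal R_t(\varphi(t),z,\xi)\de t
+\int_\Omega\big(\mathcal E_{z,\xi}(v_0,\sigma_0)-\mathcal E_{z,\xi}(v(0),\sigma(0))\big)\varphi(0)\dx,
\end{equation}
where, all fields being evaluated at time $t$,
\begin{align*}
\mathcal R_t(\phi,z,\xi):={}&\int_\Omega\Big((v-z)\cdot\big(\phi(f-\dot v)+(\xi-\sigma)\nabla\phi\big)
+\phi(\xi-\sigma):\dot e\Big)\dx\\
&+\frac14\int_\dom\phi\,|\xi\nu+Sz|_*^2\dH .
\end{align*}
Suppose that the equation of motion holds at time $t$, and set
$\rho:=\phi(\xi-\sigma)$. Then $v-z$ is multiplied by $\diver\rho$ in this formula,
and $\int_\Omega z\cdot\diver\rho\dx=\int_\dom\phi\,\xi\nu\cdot z\dH-\langle\sigma\nu,\phi z\rangle$.
Hence
\begin{equation}\label{R}
\mathcal R_t(\phi,z,\xi)=\int_\Omega(\rho:\dot e+v\cdot\diver\rho)\dx
+\langle\sigma\nu,\phi z\rangle+\frac14\int_\dom\phi\,|\xi\nu-Sz|_*^2\dH .
\end{equation}

\begin{theorem}\label{thm:vardiss}
Assume $(H_1)$--$(H_6)$ and $\sigma_0\in\Sigma$. If $(u,e,p)$ is the solution given
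by Theorem \ref{thm:var}, then $(\dot u,\sigma)$ is an entropic--dissipative solution.
\end{theorem}

\begin{proof}
By \eqref{entropy2} and homogeneity, it suffices to show that
$\mathcal R_t(\phi,z,\xi)\ge0$ when $0\le\phi\le1$. In that case
$\sigma+\rho=(1-\phi)\sigma+\phi\xi\in\Sigma$ by \eqref{stable}. Inserting
\eqref{VI} into \eqref{R} and completing the square gives
\[
\mathcal R_t(\phi,z,\xi)\ge\int_\dom\phi\,\Big|\sigma\nu-\frac12(\xi\nu-Sz)\Big|_*^2\dH\ge0 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:dissvar}
Assume $(H_1)$--$(H_6)$, and let $(v,\sigma)$ be an entropic--dissipative solution.
Then $\sigma(t)\in\mathcal K(\Omega)\cap\V$ for a.e.\ $t$. If moreover
$\sigma(t)\in\Sigma$ for a.e.\ $t$, as is the case under $(H_7)$, then $(v,\sigma)$
solves \eqref{P}, and $(v,\sigma)=(\dot u,\A e)$ for a variational solution $(u,e,p)$.
\end{theorem}

\begin{proof}
\emph{Step 1: Initial condition and equation of motion.} This step is as in
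\cite{DMS,BMi,BC}. Take $\varphi(x,t)=\phi(x)\zeta(t/\delta)$ in \eqref{entropy2},
where $\zeta$ is a cut-off function with $\zeta(0)=1$, and let $\delta\to0$. Using
a countable dense set of pairs $(z,\xi)$, we get
$\mathcal E_{z,\xi}(v(0),\sigma(0))\le\mathcal E_{z,\xi}(v_0,\sigma_0)$ at a.e.\
$x$, for all $(z,\xi)$. The choice $(z,\xi)=(v_0(x),\sigma_0(x))$ gives the initial
condition.

Again by separability, for a.e.\ $t$ we have $\mathcal R_t(\phi,z,\xi)\ge0$ for all
$z$, $\xi$ and nonnegative $\phi\in C_c^\infty(\Rn)$. Fix such a $t$. If $\phi$ is
supported in $\Omega$, then $\mathcal R_t(\phi,z,0)$ is a nonnegative affine
function of $z$, so its slope vanishes. This is the equation
$\dot v-\diver\sigma=f$. Thus $\sigma\in\mathcal K(\Omega)$ and \eqref{R} holds.

\smallskip
\emph{Step 2: From constants to smooth fields.} Let
$\tau\in C^\infty(\overline\Omega;\K)$ and $w\in C^\infty(\overline\Omega;\Rn)$.
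For $\delta>0$, take a smooth partition of unity $(\phi_i)$ on $\overline\Omega$
with bounded overlap and $|\nabla\phi_i|\le C/\delta$, where $\phi_i$ is supported
in a ball of radius $\delta$ centred at some $x_i\in\overline\Omega$. Then
$\sum_i\phi_i\tau(x_i)\to\tau$ uniformly as $\delta\to0$. The convergence is also
weak in $H^1$, because the gradient $\sum_i(\tau(x_i)-\tau)\otimes\nabla\phi_i$
stays bounded. The same is true for $w$.

Sum the inequalities $\mathcal R_t(\phi_i,w(x_i),\tau(x_i))\ge0$ in the form
\eqref{R}, use $\frac14|\xi\nu-Sz|_*^2\le\frac12|\xi\nu|_*^2+\frac12Sz\cdot z$, and
let $\delta\to0$. We obtain
\begin{equation}\label{glued}
\int_\Omega\big((\tau-\sigma):\dot e+v\cdot\diver(\tau-\sigma)\big)\dx
+\langle\sigma\nu,w\rangle+\frac12\int_\dom\big(|\tau\nu|_*^2+Sw\cdot w\big)\dH\ge0 .
\end{equation}

\smallskip
\emph{Step 3: Maximality.} With $\tau=0$, inequality \eqref{glued} bounds
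$\langle\sigma\nu,w\rangle$ from below for $\|w\|_{L^2(\dom)}\le1$. Hence
$\sigma\in\V$. We may now let $w\to-S^{-1}\sigma\nu$ in $L^2(\dom;\Rn)$, and
\eqref{glued} turns into $J_{v,\dot e}(\sigma)\ge J_{v,\dot e}(\tau)$. By density
this holds for all $\tau\in\Sigma$. So if $\sigma(t)\in\Sigma$ for a.e.\ $t$, then
$(v,\sigma)$ solves \eqref{P}. The existence part of the proof of Theorem
\ref{thm:var} provides $(u,e,p)$.
\end{proof}

\begin{corollary}
Under $(H_1)$--$(H_7)$ there is exactly one entropic--dissipative solution. It
consists of the velocity and the stress of the unique variational solution.
\end{corollary}

\begin{remark}\label{rem:large}
The proofs of Proposition \ref{prop:P} and Theorem \ref{thm:vardiss} use only that
$\Sigma$ is closed and convex in $\V$, contains $\sigma_0$ and the constants of
$\K$, and satisfies \eqref{stable}. The set $\mathcal K(\Omega)\cap\V$ has these
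properties too. So an entropic--dissipative solution exists under $(H_1)$--$(H_6)$
alone.
\end{remark}

\section{The density condition}

\subsection{A counterexample to existence}
A variational solution can exist only if
\begin{equation}\label{compat}
\sigma_0\nu\in\overline{\K\nu}\qquad\text{a.e.\ on }\dom .
\end{equation}
Indeed, the fields with this property form a closed convex subset of $\V$, which
contains $\sigma(t)$ for a.e.\ $t$ by condition 4. Moreover $\sigma(t_k)$ is
bounded in $\V$ along suitable times $t_k\to0$, so it converges weakly in $\V$ to
$\sigma_0$.

\begin{proposition}\label{prop:counter}
Let $n=3$ and $\K=\{\xi:|\xi_{23}|\le\frac12\}$. There are a bounded $C^1$ domain
and data satisfying $(H_1)$--$(H_6)$ for which \eqref{compat} fails. For these data
there is no variational solution.
\end{proposition}

\begin{proof}
\emph{Step 1: A graph with many flat points.} Let
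\[
W:=\bigcup_{k\ge2}\bigcup_{j\in\mathbb Z}(j4^{-k},j4^{-k}+8^{-k}),\qquad
\gamma(s):=\int_0^s\operatorname{dist}(y,\R\setminus W)^{1/6}\de y .
\]
Then $|W\cap(0,1)|\le\frac12$, $\gamma\in C^1(\R)$, $0\le\gamma'\le1$, and
$\gamma'=0$ outside $W$. An interval $I$ of length $\ell\le1$ contains one of the
intervals defining $W$ with $4^{-k}\ge\ell/16$, hence with length at least
$\ell^{3/2}/64$. Therefore $\int_I\gamma'\ge c\ell^{7/4}$. It follows that the mean
of $\gamma'$ over any bounded interval $I$ is at least $c\min\{1,|I|\}^{3/4}$.

\smallskip
\emph{Step 2: A stream function.} The $C^1$ function
$g(s,x_1):=\int_0^1\gamma\big(s+\frac y3(x_1-s)\big)\de y$ satisfies
$g(x_1,x_1)=\gamma(x_1)$. Since $\frac y3\le\frac12(1-\frac y3)$ on $[0,1]$, for
$s<x_1$ we have
\begin{equation}\label{g}
0\le\partial_{x_1}g\le\frac12\partial_sg,\qquad\partial_sg\ge c\min\{1,x_1-s\}^{3/4}.
\end{equation}
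So the equation $g(\theta,x_1)=x_2$, with $\theta<x_1$, defines a $C^1$ function
$\theta$ on $\omega:=\{x_2<\gamma(x_1)\}\subset\R^2$. By \eqref{g}, $x_1-\theta$ is
bounded on bounded subsets of $\omega$ and tends to $0$ at $\partial\omega$.
Moreover $|\partial_1\theta|=\partial_{x_1}g/\partial_sg\le\frac12$ and
$\partial_2\theta=1/\partial_sg$. For each disc $B$, the change of variables
$x_2=g(s,x_1)$ gives
\[
\int_{\omega\cap B}|\partial_2\theta|^2\dx\le\int_{-C}^C\int_{x_1-C}^{x_1}\frac{\mathrm ds\de x_1}{\partial_sg(s,x_1)}<+\infty .
\]
Thus $\theta-x_1$ is of class $H^1$ on bounded parts of $\omega$, with zero trace on
$\partial\omega$. Its rotated gradient is then divergence free, with zero normal
trace. Consequently the field $b:=(-\partial_2\theta,\partial_1\theta,0)$ on
$\omega\times\R$ is square integrable on bounded sets and satisfies
\[
\diver b=0,\qquad\partial_3b=0,\qquad|b_2|\le\frac12,\qquad
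b\cdot\nu=\nu_2\ \text{ on }\partial\omega\times\R .
\]

\smallskip
\emph{Step 3: The data.} Let $\Omega$ be a bounded $C^1$ domain which coincides
with $\omega\times\R$ in the ball $B_3(0)$. Take $\chi\in C_c^\infty(B_3(0);[0,1])$
equal to $1$ on $B_2(0)$, and set
\[
\sigma_0:=2\chi\,b\odot\ee_3,\qquad v_0:=-\chi\ee_3,\qquad u_0:=0,\qquad
e_0=-p_0:=\A^{-1}\sigma_0 .
\]
Then $\sigma_0\in\K$, $\diver\sigma_0=2(b\odot\ee_3)\nabla\chi\in L^2$ and
$\sigma_0\nu=\chi\nu_2\ee_3$. Let $S:=\nu_2\mathrm I$ on $\dom\cap B_3(0)$, where
$\nu_2\ge1/\sqrt2$, and $S:=\mathrm I$ elsewhere. Then $(H_1)$--$(H_6)$ hold, with
any admissible $\A$ and $f$. The boundary points $(x_1,\gamma(x_1),x_3)$ with
$x_1\in(0,1)\setminus W$ and $x_3\in(0,1)$ form a set of positive area. There
$\nu=\ee_2$ and $\sigma_0\nu=\ee_3$, whereas $\K\ee_2=\{y:|y_3|\le\frac12\}$.
\end{proof}

Thus \cite[Theorem 4.5]{BC} needs an additional hypothesis. By Remark
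\ref{rem:large}, so does \cite[Theorem 5.3]{BC}.

\subsection{The convexity inequality}

\begin{lemma}\label{lem:equiv}
A field $\sigma\in\V$ belongs to $\Sigma$ if and only if
\begin{equation}\label{convex}
J_{v,\eta}(\sigma)\le\D(v,\eta)\qquad\text{for all }(v,\eta)\in X .
\end{equation}
\end{lemma}

\begin{proof}
Necessity follows from Proposition \ref{prop:dual}. Conversely, define $\Phi$ on
$X$ by $\Phi(-\diver\tau,-\tau):=\frac12\int_\dom|\tau\nu|_*^2\dH$ for
$\tau\in\Sigma$, and $\Phi:=+\infty$ elsewhere. This function is convex and proper.
It is lower semicontinuous because bounded sequences in $\Sigma$ have weak cluster
points in $\Sigma$. By Proposition \ref{prop:dual}, its conjugate for the $L^2$
scalar product is $\D$. The Fenchel--Moreau theorem and \eqref{convex} give
\[
\Phi(-\diver\sigma,-\sigma)=\sup_{(v,\eta)}\big\{J_{v,\eta}(\sigma)-\D(v,\eta)\big\}
+\frac12\int_\dom|\sigma\nu|_*^2\dH<+\infty .\qedhere
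\]
\end{proof}

The validity of \eqref{convex} for all $\sigma\in\mathcal K(\Omega)\cap\V$ is the
case $\varphi=1$ of \cite[Proposition 4.11]{BC}. That statement is therefore
equivalent to $(H_7)$.

From now on we use the usual inward mollifiers. Cover $\overline\Omega$ by finitely
many balls $B_i$, each either compactly contained in $\Omega$ or such that $\Omega$
is a Lipschitz subgraph in a neighbourhood of it. Let $\phi_i\in C_c^\infty(B_i)$ be
a partition of unity on $\overline\Omega$. Choose nonnegative kernels
$\kappa_i\in C_c^\infty(\Rn)$ of integral $1$ such that $x+hy\in\Omega$ for
$x\in\overline\Omega\cap B_i$, $y\in\operatorname{supp}\kappa_i$ and small $h>0$.
For a function $a$ on $\Omega$, extended by zero, set
\[
T_h^ia(x):=\int_{\Rn}\kappa_i(y)\,a(x+hy)\de y,
\]
and similarly for a measure. If $a$ vanishes outside a compact subset of $B_i$ and
$h$ is small, then $T^i_h$ commutes with derivatives of $a$ in $\Omega$.

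\begin{proposition}\label{prop:bounded}
Let $\sigma\in\mathcal K(\Omega)$ satisfy $\sigma\nu\in L^\infty(\dom;\Rn)$ and
$\sigma\nu\in\overline{\K\nu}$ a.e.\ on $\dom$. Then $\sigma\in\Sigma$.
\end{proposition}

\begin{proof}
We check \eqref{convex} by the approximation argument of \cite{FG} and
\cite[Proposition 3.1]{BL}. Let $\D(v,\eta)<+\infty$ and $q=\E v-\eta$. Put
\[
v_h:=\sum_iT_h^i(\phi_iv),\qquad\eta_h:=\sum_iT_h^i(\phi_i\eta+v\odot\nabla\phi_i),\qquad
q_h:=\sum_iT_h^i(\phi_iq).
\]
Then $\E v_h=\eta_h+q_h$ in $\Omega$, and $(v_h,\eta_h)\to(v,\eta)$ in $X$. Jensen's
inequality and the subadditivity of $H$ give $\HH(q_h)\le\HH(q)$. In the same way
$|\E v_h|(\Omega)\le|\E v|(\Omega)+o(1)$, so $v_h\to v$ in $L^1(\dom;\Rn)$. By
\eqref{greenH} and $\sigma:q_h\le H(q_h)$,
\[
-\int_\Omega(\sigma:\eta_h+v_h\cdot\diver\sigma)\dx\le\HH(q)-\int_\dom\sigma\nu\cdot v_h\dH .
\]
Since $\sigma\nu$ is bounded, we may let $h\to0$. Lemma \ref{lem:psi} then yields
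\eqref{convex}.
\end{proof}

For $n\le3$, the field $v_0\in H^2$ is bounded, and so is $\sigma_0\nu=-Sv_0$.
Combining Proposition \ref{prop:bounded} with Theorem \ref{thm:var}, we settle the
existence question in the physical dimensions.

\begin{corollary}\label{cor:sharp}
Let $n\in\{2,3\}$ and assume $(H_1)$--$(H_6)$. A variational solution exists if and
only if \eqref{compat} holds.
\end{corollary}

\subsection{Sufficient conditions}
Case (a) below includes all bounded sets and those of Von Mises and Tresca. Case
(b) includes the Drucker--Prager and Mohr--Coulomb sets.

\begin{proposition}\label{prop:density}
Assume $(H_1)$ and $(H_3)$. Then $(H_7)$ holds in each of the following cases:
\begin{itemize}
\item[(a)] $\sup_{\xi\in\K}|\xi-\frac1n(\operatorname{tr}\xi)\mathrm I|<+\infty$;
\item[(b)] $\dom$ is of class $C^{1,1}$ and $R^T\K R=\K$ for all $R\in SO(n)$.
\end{itemize}
\end{proposition}

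\begin{proof}
\emph{Step 1: Localization.} Let $\sigma\in\mathcal K(\Omega)\cap\V$. Write
$\sigma=\sum_i\phi_i(\chi_i\sigma)$, where $\chi_i\in C_c^\infty(B_i;[0,1])$ equals
$1$ on $\operatorname{supp}\phi_i$. By \eqref{stable} we may assume that $\sigma$
vanishes outside a compact subset of one ball $B_i$, and we drop the index. The
fields $T_h\sigma\in C^\infty(\overline\Omega;\K)$ converge to $\sigma$ in $\Hdiv$.
As $\Sigma$ is weakly closed in $\V$, we have $\sigma\in\Sigma$ as soon as
$(T_h\sigma)\nu$ is bounded in $L^2(\dom;\Rn)$. This settles the case of an interior
ball. It also shows that, whatever $\K$ is, bounded elements of
$\mathcal K(\Omega)\cap\V$ belong to $\Sigma$. For a boundary ball, choose
orthonormal coordinates in which $\Omega$ is locally $\{x_n<\gamma(x')\}$. Since
$\sigma$ has compact support, we may compute on the whole subgraph.

\smallskip
\emph{Step 2: Case} (a). Write $\sigma=\pi\mathrm I+\beta$ with $\beta$ bounded. It
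suffices to bound $T_h\pi$ in $L^2(\dom)$. For $x$ on the graph, test
\eqref{greenH} with
\[
w(y):=h^{1-n}\,k\Big(\frac{y-x}h\Big)\ee_n,\qquad k(y):=\int_{-\infty}^{y_n}\kappa(y',s)\de s .
\]
On the subgraph, $w$ vanishes outside $B_{Ch}(x)$, and $|w|+h|\nabla w|\le Ch^{1-n}$.
Moreover $\int_\Omega\pi\diver w\de y=T_h\pi(x)$. Hence
\[
|T_h\pi(x)|\le C\|\beta\|_{L^\infty}+Ch^{1-n}\int_{\dom\cap B_{Ch}(x)}|\sigma\nu|\dH
+Ch^{1-n}\int_{\Omega\cap B_{Ch}(x)}|\diver\sigma|\de y .
\]
By the Cauchy--Schwarz inequality and Fubini's theorem, the right side is bounded
in $L^2(\dom)$.

\smallskip
\emph{Step 3: Case} (b). We use tangential mollification, as in \cite{LP}, in a
frame which preserves $\K$. We may assume that $\nabla\gamma$ is bounded and
Lipschitz. Let $N:=(-\nabla\gamma,1)$, and choose a Lipschitz map
$x'\mapsto R(x')\in SO(n)$ with $R\ee_n=N/|N|$. The field
\[
\tilde\sigma(x',s):=R(x')^T\sigma(x',\gamma(x')+s)R(x'),\qquad s<0,
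\]
takes values in $\K$. With the Lipschitz coefficients $a_i:=|N|^{-1}R^T\ee_i$, set
\[
L\tilde\sigma:=\partial_s(\tilde\sigma\ee_n)+\sum_{i<n}\partial_i(\tilde\sigma a_i).
\]
Test \eqref{greenH} with $w=|N|^{-1}R\,\zeta(x',x_n-\gamma(x'))$, where $\zeta$ is
Lipschitz and compactly supported. This shows that $L\tilde\sigma$ equals
$|N|^{-1}R^T\diver\sigma$ up to a term of order zero in $\tilde\sigma$ with bounded
coefficients. It also shows that the weak trace of $\tilde\sigma\ee_n$ on $\{s=0\}$
is $R^T\sigma\nu$. So the norm of $\sigma$ in $\V$ is equivalent to the sum of the
$L^2$ norms of $\tilde\sigma$, of $L\tilde\sigma$ and of this trace.

Let $\tilde\sigma_h:=\tilde\sigma*\varrho_h$ be a standard mollification in $x'$
only. By Friedrichs' lemma \cite{Fri}, the commutators
$\partial_i(\tilde\sigma_ha_i-(\tilde\sigma a_i)*\varrho_h)$ tend to $0$ in $L^2$,
because the $a_i$ are Lipschitz. The trace of $\tilde\sigma_h\ee_n$ is
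$(R^T\sigma\nu)*\varrho_h$. Hence $\tilde\sigma_h\to\tilde\sigma$ in all three
norms. For fixed $h$, the tangential derivatives of $\tilde\sigma_h$ are in $L^2$,
and therefore $\tilde\sigma_h\ee_n\in H^1(-\infty,0;L^2(\R^{n-1};\Rn))$. A further
one-sided mollification in $s$, which commutes with $L$, thus converges to
$\tilde\sigma_h$ in all three norms as well. The resulting fields are bounded and
$\K$-valued. In the original variables they belong to $\Sigma$ by Step 1, and so
does their limit $\sigma$.
\end{proof}

\end{document}
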